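\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Critical graphs of large minimum degree:\\ attaining the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We construct triangle-free $k$-critical graphs on $n$ vertices with minimum degree $(\frac13-O(\frac1k))n$, and prove that the error term has the correct order. Thus the threshold in the Erd\H{o}s--Simonovits problem remains $\frac13$ for critical graphs, which answers a question of Pegden. More generally, the chromatic threshold of every graph $H$ is attained by critical graphs. The construction turns any graph of large enough chromatic number into $k$-critical graphs with nearly the same relative minimum degree. It also shows that the largest minimum degree of a large $k$-critical graph is $(1-\frac1k+O(\frac1{k^2}))n$. Finally, we answer a second question of Pegden by finding 4-critical graphs with $(\frac1{16}-o(1))n^2$ edges and arbitrarily large odd-girth.
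\end{abstract}

\section{Introduction}

A triangle-free graph can have any chromatic number, but not if all of its degrees are large. Erd\H{o}s and Simonovits \cite{ES} asked where the transition occurs. Their paper contains Hajnal's construction of triangle-free graphs with minimum degree $(\frac13-\ep)n$ and arbitrarily large chromatic number. Thomassen \cite{T1} proved that minimum degree $(\frac13+\ep)n$ bounds the chromatic number, and Brandt and Thomass\'e \cite{BT} proved that four colors suffice as soon as it exceeds $\frac n3$. The same problem can be posed for any forbidden subgraph.

\begin{definition}
The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of the $d>0$ for which the $H$-free graphs $G$ with minimum degree $\delta(G)\geq d\abs G$ have bounded chromatic number.
\end{definition}

\noindent Following work of \L uczak and Thomass\'e \cite{LT} and Lyle \cite{Ly}, among others, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} determined $\delta_\chi(H)$ for every $H$.

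The extremal examples in this theory get their chromatic number from a sparse piece, and get their degrees from further vertices and edges attached to that piece. It is natural to ask what happens when every edge is required to matter. A graph is \emph{$k$-critical} if it has chromatic number $k$ and all of its proper subgraphs are $(k-1)$-colorable. Pegden \cite{P} showed that this requirement is asymptotically free as far as the \emph{average} degree is concerned: for $k\geq6$ there are triangle-free $k$-critical graphs with $(\frac14-o(1))n^2$ edges. His graphs have vertices of small degree. He asked what minimum degree bounds the chromatic number of triangle-free critical graphs, and noted that no linear lower bound was known.

Our main question is therefore: \textbf{can critical graphs reach the chromatic threshold?} They can, and for triangles we also find the rate at which they approach it.

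\begin{theorem}\label{t.tri}
Let $k\geq32$ and $\ep>0$. For every sufficiently large $n$ there is a triangle-free $k$-critical graph $G$ on $n$ vertices with
\[
\delta(G)\geq\Big(\frac13-\frac1{3k-90}-\ep\Big)n.
\]
On the other hand, if $k$ is sufficiently large, then every triangle-free $k$-critical graph $G$ satisfies
\[
\delta(G)\leq\Big(\frac13-\frac1{9k+48}\Big)\abs G.
\]
\end{theorem}

\noindent The upper bound is a consequence of criticality, since Hajnal's graphs approach $\frac13$ while their chromatic number stays bounded. The lower bound extends to all forbidden subgraphs.

\begin{theorem}\label{t.H}
Let $H$ be a graph with $\delta_\chi(H)>0$, let $k\geq32$ and let $\ep>0$. For every sufficiently large $n$ there is an $H$-free $k$-critical graph $G$ on $n$ vertices with
\[
\delta(G)\geq\Big(1-\frac1{k-30}-\ep\Big)\delta_\chi(H)\,n.
\]
Consequently, for every graph $H$, the chromatic threshold is unchanged when its definition is restricted to critical graphs.
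\end{theorem}

These graphs come from a single construction, which in its simplest form gives the following.

\begin{theorem}\label{t.hom}
For $k\geq32$ and $\ep>0$ there is a $\kappa$ with this property. If $\chi(F)\geq\kappa$, then for every sufficiently large $n$ there is a $k$-critical graph $G$ on $n$ vertices which has a homomorphism to $F$ and satisfies
\[
\frac{\delta(G)}{n}\geq\Big(1-\frac1{k-30}-\ep\Big)\frac{\delta(F)}{\abs F}.
\]
\end{theorem}

\noindent For example, taking $F$ of large odd-girth (the length of a shortest odd cycle) gives $k$-critical graphs of linear minimum degree and odd-girth $>\ell$, for every $\ell$ and every $k\geq32$. When $\ell\geq5$ the constant must tend to $0$ with $k$, by another theorem of Thomassen \cite{T2}.

Theorem \ref{t.hom} is informative even when nothing is forbidden. Erd\H{o}s asked how large the minimum degree of a $k$-critical graph can be (see \cite{CG}). Dirac's joins of odd cycles \cite{D} achieve $(1-\frac3k+O(k^{-2}))n$, and Toft's dense critical graphs \cite{To} have average degree of the same form; see \cite{LMY} for the history. Stiebitz \cite{S} showed that a large $k$-critical graph has fewer edges than the Tur\'an graph with $k-2$ parts. Together with Theorem \ref{t.hom} for a large complete graph $F$, this shows that the correct coefficient of $\frac1k$ is $1$.

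\begin{cor}\label{c.all}
For fixed $k\geq32$ and $n\to\infty$, the largest minimum degree of a $k$-critical graph on $n$ vertices lies between $(1-\frac1{k-30}-o(1))n$ and $(1-\frac1{k-2})n$.
\end{cor}

\noindent In particular, the loss in Theorem \ref{t.hom} is best possible apart from the number 30.

Pegden's other question concerns $c_{\ell,4}$, the supremum of the $c$ for which infinitely many 4-critical graphs of odd-girth $>\ell$ have more than $cn^2$ edges. He proved $c_{\ell,4}\geq(\ell+1)^{-2}$ and asked whether $c_{\ell,4}\to0$. A small part of our method shows that it does not.

\begin{theorem}\label{t.og}
For every $\ell$ we have $c_{\ell,4}\geq\frac1{16}$.
\end{theorem}

The starting point of our construction is the idea of Toft and Pegden. To make all edges of a complete bipartite graph critical, one attaches a gadget which forces a special color to appear on both sides, but allows it to appear at just one prescribed vertex of each. As in Pegden's graphs $U(S_1,S_2)$, the gadget can be kept small by addressing each vertex through its row and column in an array.

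The new difficulty is that the vertices of the gadget also need linearly many critical edges. Each of them must be able to take the special color, and this is incompatible with the rigid coloring that makes the gadget work. We therefore use many gadgets, which we call \emph{machines}, together with a \emph{switch}. The switch guarantees that in any $(k-1)$-coloring some machine is rigidly colored, yet it lets us choose this machine and leave all of the others flexible. The vertices of each machine, and those of the switch itself, can then be addressed by other machines.

\section{Making dense graphs critical (constructions)}\label{construct}

To handle arbitrary forbidden subgraphs we need a form of Theorem \ref{t.hom} in which the highly chromatic part is kept sparse.

\begin{theorem}\label{t.main}
For $k\geq32$ and $0<\ep<1$ there is a $\kappa$ with this property. Let $d>0$, and let $F$ be a graph whose vertex set is partitioned into $B$ and $D$ so that $\chi(F[B])\geq\kappa$, the graph $F[D]$ is connected, and every vertex of $F$ has at least $d\abs D$ neighbors in $D$. Then for every $g\geq3$ and every sufficiently large $n$, there are a $k$-critical graph $G$ on $n$ vertices and a homomorphism $\phi:G\to F$ such that $G[\phi^{-1}(B)]$ has girth $>g$ and
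\[
\delta(G)\geq\Big(1-\frac1{k-30}-\ep\Big)dn.
\]
\end{theorem}

\noindent To deduce Theorem \ref{t.hom}, pass to a component of largest chromatic number, which does not decrease $\delta(F)/\abs F$. Then replace each vertex by two nonadjacent twins, one in $B$ and one in $D$.

The rest of this section proves Theorem \ref{t.main}. Put $q=k-1$ and $s=k-30$, so that $q=s+29$. We divide the $q$ colors into
\begin{itemize}
\item $s$ \emph{bulk} colors,
\item 25 \emph{neutral} colors, and
\item four \emph{reserved} colors $0,\rho_1,\rho_2,*$.
\end{itemize}
A set is \emph{rainbow} if its vertices have distinct colors. To \emph{join} two sets is to add all edges between them. In the product $G\times G'$, the vertices $(x,x')$ and $(y,y')$ are adjacent when $xy$ and $x'y'$ are both edges.

\subsection{The switch, and two other tools}

A \emph{grid} is a product of two complete graphs, so two cells are adjacent when they share neither a row nor a column. The rigidity of such products goes back to Greenwell and Lov\'asz \cite{GL}. That some of it survives when there are spare colors is a phenomenon used in hardness proofs, for instance in \cite{BG}. We need only a simple case. The \emph{tall corner} of a grid is the intersection of its first 10 rows with its first 5 columns, and the \emph{wide corner} is the intersection of its first 5 rows with its first 10 columns. Call a colored set \emph{rich} if it has at least 10 colors.

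\begin{observ}\label{o.grid}
Let a grid with 25 rows be properly colored with at most 29 colors, and suppose its tall corner is not rich. If the grid has 25 columns, then its wide corner is rich. If it has 29 columns, then its first row is rainbow.
\end{observ}
\begin{proof}
Every independent set lies in a row or a column. For each color used, choose one such line containing its class. These lines cover the grid, so all rows or all columns are chosen. If all 25 rows are chosen, then at most four columns are, and one of the first five columns is not. The cells of that column have colors which chose distinct rows, so the tall corner is rich. Hence all columns are chosen. With 25 columns, the same argument makes the wide corner rich. With 29 columns, every color is confined to a column, so every row is rainbow.
\end{proof}

\begin{lemma}\label{l.switch}
For every $t\geq2$ there is a graph $J$ with disjoint vertex sets $P_1,\dots,P_t$, vertex sets $Q_1,\dots,Q_t$ of size $q$, and proper $q$-colorings $f_1,\dots,f_t$ which satisfy:
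\begin{enumerate}
\item\label{s.some} In every proper $q$-coloring of $J$, some $Q_\tau$ is rainbow.
\item\label{s.one} Under $f_\tau$, the set $Q_\tau$ is rainbow, while each $Q_\sigma$ with $\sigma\neq\tau$ has only one neutral color.
\item\label{s.col} The coloring $f_\tau$ uses reserved colors only on $P_\tau$. No vertex gets two different bulk colors from $f_1,\dots,f_t$.
\item\label{s.far} Each vertex of $Q_\tau$ lies in $P_\tau$ or has a neighbor there. There are no edges between distinct sets $P_\tau$, and no vertex has neighbors in three of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Take grids $P_1,\dots,P_t$ with 25 rows and 29 columns, and grids $Y_1,\dots,Y_{t-1}$ with 25 rows and 25 columns. Join each grid to its own copy of $K_s$. Let $Q_\tau$ consist of the first row of $P_\tau$ and the $K_s$ belonging to $P_\tau$.

Let $L_\tau$ be the wide corner of $Y_{\tau-1}$, let $C_\tau$ be the tall corner of $P_\tau$, and let $R_\tau$ be the tall corner of $Y_\tau$. For the undefined sets $L_1$ and $R_t$, use two new copies of $K_{10}$. For each $\tau$, join $L_\tau$, $C_\tau$, $R_\tau$ and a further new $K_s$ to one another. This is $J$, and part \ref{s.far} is clear.

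Suppose that no $Q_\tau$ is rainbow in some proper $q$-coloring. Each grid has at most $q-s=29$ colors, so every $C_\tau$ is rich by Observation \ref{o.grid}. The sets $L_\tau,C_\tau,R_\tau$ cannot all be rich, since $s+30>q$. Thus if $L_\tau$ is rich then $R_\tau$ is not, and for $\tau<t$ Observation \ref{o.grid} then makes $L_{\tau+1}$ rich. Starting from the clique $L_1$, we conclude that the clique $R_t$ is not rich. This contradiction proves part \ref{s.some}.

To define $f_\tau$, give each copy of $K_s$ the bulk colors, in a way which does not depend on $\tau$. Color $P_\tau$ by columns with the other 29 colors, using neutral colors on the first five columns. Color $Y_\sigma$ by columns for $\sigma<\tau$, and color all remaining grids by rows. These grids and the two copies of $K_{10}$ use only neutral colors. The numbers of colors on $(L_\sigma,C_\sigma,R_\sigma)$ are then
\[
(10,10,5)\text{ if }\sigma<\tau,\qquad(10,5,10)\text{ if }\sigma=\tau,\qquad(5,10,10)\text{ if }\sigma>\tau.
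\]
Each triple sums to 25. Work outward from $\sigma=\tau$, permuting the neutral colors on each grid or $K_{10}$ when it is first met. At each step only one of the three sets has had its colors fixed, so the three can be given disjoint sets of colors. The result is proper, and it satisfies parts \ref{s.one} and \ref{s.col}.
\end{proof}

The next lemma is a standard form of Erd\H{o}s's girth argument \cite{E}, as in the sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{NR}.

\begin{lemma}\label{l.sparse}
Fix a graph $\Gamma$ and $g\geq3$. For all large $N$ there is a graph of girth $>g$ on disjoint $N$-sets $S(x)$, $x\in V(\Gamma)$, with the following properties. Every edge runs between sets $S(x),S(y)$ with $xy\in E(\Gamma)$. For each such pair, any subsets of $S(x)$ and $S(y)$ of size at least $N/q$ have an edge between them.
\end{lemma}
\begin{proof}
Let $\theta=\frac1{2g}$, and include each permitted edge independently with probability $N^{\theta-1}$. The expected number of cycles of length $\leq g$ is $O(N^{1/2})$, so with high probability there are fewer than $N$. There are $O(4^N)$ pairs of subsets to consider. By Chernoff's bound, each spans fewer than $N^{1+\theta}/(2q^2)$ edges with probability at most $\exp(-N^{1+\theta}/(8q^2))$. So with high probability all of them span more than $N$ edges. Now delete an edge from each short cycle.
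\end{proof}

Our last tool encodes Boolean formulas. A \emph{list} will be a nonempty set of colors containing at most one bulk color and at most two neutral colors. Given a tree $T$ with at least one edge, a \emph{$T$-graph} is a graph in which each vertex has a list and a \emph{position} in $V(T)$, with adjacent vertices in adjacent positions. A \emph{variable} is a vertex with a two-element list $\{0,\gamma\}$. It is \emph{true} if colored $\gamma$ and \emph{false} if colored $0$.

\begin{lemma}\label{l.formula}
Let $\Phi$ be a formula with $m\geq1$ binary AND and OR gates, whose variables have been given arbitrary positions in $T$. There is a $T$-graph on $O(m\abs T)$ vertices, containing the variables, such that a coloring of the variables from their lists extends to a proper list coloring if and only if it satisfies $\Phi$.
\end{lemma}
\begin{proof}
Name two neutral colors $1$ and $2$. Represent each gate by a vertex in any position, with list $\{0,1,2\}$, except that the output gate has list $\{1,2\}$. For a gate $x$ with inputs $x_1,x_2$, we impose the rule
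\begin{center}
if $x$ has color $a$, then $x_i$ does not have color $0$
\end{center}
for all $a,i\in\{1,2\}$ if $x$ is an AND gate, and for $a=i\in\{1,2\}$ if it is an OR gate. When the rules hold, induction shows that every gate not colored $0$ is true, so $\Phi$ is satisfied. When $\Phi$ is satisfied, we can obey the rules by coloring each false gate $0$ and each true gate with the index of a true input.

Each rule is enforced by a forbidding path, a device used for example in \cite{BC}. Take a new path $x,v_1,\dots,v_l,x_i$ with $2\leq l\leq\abs T+3$ whose positions follow a walk in $T$. Give $v_j$ the list $\{\gamma_{j-1},\gamma_j\}$, where $\gamma_0=a$, $\gamma_l=0$, and $\gamma_1,\dots,\gamma_{l-1}$ alternate between two neutral colors absent from the lists of $x$ and $x_i$. If $x$ has color $a$, then each $v_j$ in turn is forced to have color $\gamma_j$, so $x_i$ cannot have color $0$. Conversely, if $x$ does not have color $a$ we can color each $v_j$ with $\gamma_{j-1}$, and if $x_i$ does not have color $0$ we can color each $v_j$ with $\gamma_j$.
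\end{proof}

\subsection{Constructing $G_0$}

We build a graph $G_0$, of which $G$ will be a spanning subgraph. Let $\nu=\lceil3/\ep\rceil$. Take a set of $s\nu$ \emph{kinds}, and assign a bulk color to each kind so that every bulk color is used $\nu$ times. A \emph{state} is a triple $\tau=(a_1,a_2,i)$, where $a_1,a_2$ are kinds of different colors and $i\in\mathbb Z_3$ is the \emph{type} of $\tau$. Apply Lemma \ref{l.switch} with the states as indices, and set
\[
\kappa=q^{\abs J}+1.
\]
This depends only on $k$ and $\ep$. Write $x_{\tau,\gamma}$ for the vertex of $Q_\tau$ which has color $\gamma$ under $f_\tau$.

Now let $F$ and $g$ be given. Fix a spanning tree $T$ of $F[D]$, and for each $b\in B$ fix a neighbor $p_b\in D$. Implied constants below may depend on everything except $n$.

\paragraph{Vertices.} The vertex set is divided into a bounded number of independent \emph{blocks}. Each has a position in $F$, and the positions define $\phi$. There are
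\begin{itemize}
\item a \emph{large block} $A(p,a)$ in position $p$, for each $p\in D$ and each kind $a$;
\item a \emph{switch block} $S(b,x)$ in position $b$, for each $b\in B$ and $x\in V(J)$;
\item a \emph{machine block} $M_\tau(p,\Lambda)$ in position $p$, for each state $\tau$, each $p\in D$ and each list $\Lambda$. Its vertices have list $\Lambda$.
\end{itemize}
Switch and machine blocks have $N=\lceil n^{2/3}\rceil$ vertices each. The remaining $n-O(N)$ vertices are shared as equally as possible among the large blocks. The \emph{machine} $M_\tau$ is the union of the blocks $M_\tau(p,\Lambda)$, and we put
\[
U_\tau=M_\tau\cup\bigcup_{b\in B,\ x\in P_\tau}S(b,x).
\]
The sets $U_\tau$ are disjoint. Each block \emph{owns} at most one bulk color: $A(p,a)$ owns the color of $a$, the block $S(b,x)$ owns any bulk color among the values $f_\tau(x)$, and $M_\tau(p,\Lambda)$ owns any bulk color in $\Lambda$.

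\paragraph{Edges.} We first add four families of edges.
\begin{itemize}
\item \emph{Dense edges.} Join $A=A(p,a)$ to every block $X$ whose position is adjacent to $p$ in $F$, with two exceptions: when $X$ owns the color of $a$, and when $X\subseteq U_\tau$ for a state $\tau=(a_1,a_2,i)$ with $a\in\{a_1,a_2\}$. (For two large blocks this rule is symmetric.) The pairs $(A,X)$ which are joined are the \emph{dense pairs}.
\item \emph{Switch edges.} On the switch blocks, place the graph given by Lemma \ref{l.sparse} for $\Gamma=F[B]\times J$.
\item \emph{Link edges.} Join $M_\tau(p_b,\{\gamma\})$ to $S(b,x_{\tau,\gamma'})$ for all $\tau$, all $b\in B$ and all colors $\gamma\neq\gamma'$.
\item \emph{Inner edges.} Join $M_\tau(p,\{\gamma\})$ to $M_\tau(p',\Lambda)$ whenever $p,p'$ are adjacent in $T$ and $\gamma\notin\Lambda$.
\end{itemize}

It remains to give the machines their work. The \emph{targets} of $\tau=(a_1,a_2,i)$ are
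\begin{itemize}
\item the large blocks of kinds $a_1$ and $a_2$;
\item the blocks of $U_\sigma$, for every state $\sigma$ of type $i+1$;
\item the blocks $S(b,x)$ for which $x$ lies in no $P_\sigma$ and has no neighbor in $P_\tau$.
\end{itemize}
A \emph{job} of $\tau$ is a dense pair $(A,X)$ in which $A$ has kind $a_1$ and $X$ is a target of $\tau$. Every state has a job, for instance $(A(p,a_1),A(p',a_2))$ with $pp'\in E(T)$.

Fix $\tau$ and a target $X$. Let $\rho=\rho_1$ if $X$ is large of kind $a_1$, and let $\rho=\rho_2$ otherwise. Arrange $X$ in an array with rows of length $\lceil\abs X^{1/2}\rceil$, the last row possibly being shorter. In some position in $D$ adjacent to that of $X$, create the following \emph{controls}:
\begin{itemize}
\item for each row and each color $\gamma\notin\{0,\rho,*\}$, a variable with list $\{0,\gamma\}$, joined to that row;
\item for each column, a variable with list $\{0,\rho\}$, joined to that column;
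\item one vertex with list $\{0\}$, joined to all of $X$.
\end{itemize}
These edges are the \emph{control edges} of $\tau$. A row or column is \emph{on} if all of its variables are true. Let $\Phi_X$ say that some vertex of $X$ has both its row and its column on. This can be written with $O(\sqrt n)$ gates: either some row other than the last is on and some column is on, or the last row is on and some column meeting it is on. Put
\[
\Phi_\tau=\bigvee_{(A,X)\text{ a job of }\tau}(\Phi_A\wedge\Phi_X).
\]
The $T$-graph given by Lemma \ref{l.formula} for $\Phi_\tau$, together with any controls of $\tau$ not already in it, has $O(\sqrt n)\leq N$ vertices. Identify these with distinct vertices of $M_\tau$ having the same positions and lists, and count the edges of the $T$-graph among the inner edges.

Doing this for every $\tau$ completes $G_0$. All edges run between adjacent positions, so $\phi$ is a homomorphism to $F$. Only switch edges lie inside $\phi^{-1}(B)$, so this set induces a graph of girth $>g$.

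The targets were chosen for the sake of the next two observations.

\begin{observ}\label{o.job}
Every dense pair $(A,X)$ is a job of some state.
\end{observ}
\begin{proof}
Let $a_1$ be the kind of $A$. If $X$ is large, let $a_2$ be its kind and use $(a_1,a_2,0)$. Otherwise let $a_2$ be any kind whose color differs from that of $a_1$, and consider the three states $\tau=(a_1,a_2,i)$. If $X\subseteq U_\sigma$, choose $i$ so that $\sigma$ has type $i+1$. In the remaining case $X=S(b,x)$ with $x$ in no $P_\sigma$, and $x$ has neighbors in at most two of the three sets $P_\tau$.
\end{proof}

\begin{observ}\label{o.sep}
A target $X$ of $\tau$ is disjoint from $U_\tau$, and every edge between $X$ and $U_\tau$ is a control edge of $\tau$.
\end{observ}
\begin{proof}
Let $\tau=(a_1,a_2,i)$. Disjointness is clear, and inner edges stay within one machine. A dense edge between $X$ and $U_\tau$ would require $X$ to be large, hence of kind $a_1$ or $a_2$, and such edges were omitted.

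By part \ref{s.far} of Lemma \ref{l.switch}, if $S(b,x)$ is a target then $x$ neither lies in $P_\tau$ nor has a neighbor there; in particular $x\notin Q_\tau$. This excludes switch edges and the link edges of $M_\tau$. The same part shows that $Q_\sigma\cap P_\tau=\emptyset$ for $\sigma\neq\tau$, so the other link edges miss $U_\tau$.

Finally, if a control edge of $\sigma\neq\tau$ meets $U_\tau$, then $\sigma$ has type $i-1$. Its other end is in $M_\sigma$, which contains no target of $\tau$ because $i-1\neq i+1$ in $\mathbb Z_3$.
\end{proof}

\subsection{Coloring $G_0$}

\begin{lemma}\label{l.not}
$G_0$ has no proper $q$-coloring.
\end{lemma}
\begin{proof}
Suppose it has one, and let $c_b(x)$ be a most frequent color on $S(b,x)$. By Lemma \ref{l.sparse}, we have $c_b(x)\neq c_{b'}(y)$ whenever $bb'\in E(F[B])$ and $xy\in E(J)$. There are fewer than $\chi(F[B])$ possible functions $c_b$, so $c_b=c_{b'}$ for some edge $bb'$. This $c_b$ is a proper coloring of $J$, and it makes some $Q_\tau$ rainbow. Permute the colors of $G_0$ so that $c_b(x_{\tau,\gamma})=\gamma$ for every $\gamma$.

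The link edges now force all of $M_\tau(p_b,\{\gamma\})$ to have color $\gamma$, for every $\gamma$. Moving along $T$, the inner edges force the same in every position of $D$. Since every position has a neighbor in $T$, they then force each vertex of $M_\tau$ to have a color from its list.

By Lemma \ref{l.formula}, $\Phi_\tau$ is satisfied. So there are a job $(A,X)$ and vertices $u\in A$, $v\in X$ whose rows and columns are on. Each of $u$ and $v$ is adjacent to controls of all colors other than $*$. Hence both have color $*$, although they are adjacent.
\end{proof}

\begin{lemma}\label{l.crit}
For every dense edge $uv$, the graph $G_0-uv$ has a proper $q$-coloring.
\end{lemma}
\begin{proof}
By Observation \ref{o.job} we may assume that $u\in A$ and $v\in X$, where $(A,X)$ is a job of a state $\tau$. The \emph{chosen rows} are the rows of $u$ and $v$ in the arrays which $\tau$ uses for $A$ and $X$. Note that $\rho=\rho_1$ for $A$ and $\rho=\rho_2$ for $X$. We color in three steps.

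\emph{Step 1.} Give each large block the bulk color it owns, and give each $S(b,x)$ the color $f_\tau(x)$. Among the variables of $\tau$, make true exactly those belonging to the rows and columns of $u$ and $v$. This satisfies $\Phi_\tau$, so we can extend it to the $T$-graph of Lemma \ref{l.formula}. Color the rest of $M_\tau$ arbitrarily from the lists.

So far a vertex has a bulk color only if its block owns that color, so no dense edge is monochromatic. Neither is any switch edge, since $f_\tau$ is proper, nor any link or inner edge of $M_\tau$. Apart from the control edges of $\tau$, every other edge has an uncolored end.

\emph{Step 2.} Give $u$ and $v$ the color $*$, the rest of the row of $u$ the color $\rho_1$, and the rest of the row of $v$ the color $\rho_2$, overwriting any colors from Step 1.

The only monochromatic edge within the chosen rows is $uv$. Outside these rows, reserved colors occur only in $U_\tau$. By Observation \ref{o.sep}, it remains only to check the control edges of $\tau$. No vertex of a target has color $0$, so controls colored $0$ cause no conflict. A true row variable has a color outside $\{\rho,*\}$, while its row uses only $\rho$ and $*$. A true column variable has color $\rho$, while the only reserved color in its column is $*$. So we have a proper partial coloring of $G_0-uv$.

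\emph{Step 3.} Each uncolored vertex $z$ lies in a machine $M_\sigma$ with $\sigma\neq\tau$. We claim that after Step 2 at most three neutral colors appear on its neighbors. There are none along dense or inner edges. There is at most one along link edges, by part \ref{s.one} of Lemma \ref{l.switch}. If $z$ is a control, the edges it controls lead into a single block, and every block has at most two neutral colors so far. Lastly, $z$ may be joined to controls of other machines. Those outside $M_\tau$ have no neutral color yet. Those in $M_\tau$ have reserved colors, because $z$ is not in a chosen row. This proves the claim.

Choose six disjoint sets $C_{i,e}$ of four neutral colors, for $i\in\mathbb Z_3$ and $e\in\{0,1\}$. If $\sigma$ has type $i$ and $\phi(z)$ is on side $e$ of the bipartition of $T$, give $z$ a color of $C_{i,e}$ which was absent from its neighborhood after Step 2. An edge between two vertices colored in this step is either an inner edge, whose ends are on different sides, or a control edge, whose ends are in machines of different types. Hence the coloring is proper.
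\end{proof}

\subsection{Minimum degree of $G$}

Let $G$ be an edge-minimal spanning subgraph of $G_0$ which is not $q$-colorable. It exists by Lemma \ref{l.not}, and it contains every dense edge by Lemma \ref{l.crit}. Each block is joined by dense edges to the large blocks in at least $d\abs D$ positions, except for those of at most $\nu+2$ kinds. Therefore
\[
\delta(G)\geq d\abs D\,(s\nu-\nu-2)\,\frac{n-O(N)}{s\nu\abs D}\geq\Big(1-\frac1s-\ep\Big)dn
\]
for large $n$. Since $s\nu-\nu-2>0$, there are no isolated vertices, and so $G$ is $k$-critical. This completes the proof of Theorem \ref{t.main}.\qed

\section{Avoiding triangles and other subgraphs}

\subsection{Reaching the threshold}

We use the classification of chromatic thresholds in the following form. Bipartite graphs have threshold $0$.

\begin{theorem}[Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}]\label{t.abgkm}
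If $\chi(H)=r\geq3$, then $\delta_\chi(H)\in\{\frac{r-3}{r-2},\frac{2r-5}{2r-3},\frac{r-2}{r-1}\}$. If deleting $r-2$ independent sets from $H$ can leave a forest, then $\delta_\chi(H)\neq\frac{r-2}{r-1}$. If deleting $r-3$ independent sets can leave a graph which splits into a forest and an independent set $S$, with every odd cycle meeting $S$ at least twice, then $\delta_\chi(H)=\frac{r-3}{r-2}$.
\end{theorem}

To prove Theorem \ref{t.H} we apply Theorem \ref{t.main} with $g=h=\abs H$. The graphs $F$ are modeled on the extremal examples of \cite{ABGKM,LT}.

Suppose first that $\delta_\chi(H)=\frac{a-1}a>0$ with $a\in\{r-2,r-1\}$. Let $D=\{p_1,\dots,p_a\}$ be a clique, and let $B$ be a clique of size $\kappa$ joined to $p_2,\dots,p_a$. Then we may take $d=\frac{a-1}a$. Suppose the resulting graph $G$ contains $H$. Deleting from this copy the $a-1$ independent sets in positions $p_2,\dots,p_a$ leaves a forest, since the vertices in position $p_1$ become isolated and $\phi^{-1}(B)$ spans no short cycle. For $a=r-2$ this contradicts $\chi(H)=r$, and for $a=r-1$ it contradicts Theorem \ref{t.abgkm}.

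Now suppose that $\delta_\chi(H)=\frac{2r-5}{2r-3}$, as is the case for the triangle. Choose $0<\eta<1$ so small that, on the unit sphere $\mathbb S^\kappa$, the cap $\{w:\langle b,w\rangle>h\eta\}$ about a point $b$ has normalized measure greater than $\frac{1-\ep}2$. The Borsuk graph, in which $b,b'\in\mathbb S^\kappa$ are adjacent when $\|b+b'\|\leq\eta$, has chromatic number at least $\kappa+2$ by the Borsuk--Ulam theorem (see \cite{M}). By compactness it has a finite subgraph of chromatic number at least $\kappa$, which we take as $F[B]$.

Choose a set $W$ of $2m$ random points of the sphere, regarded as new vertices. For large $m$ we may assume that the cap about each $b\in B$ contains at least $(1-\ep)m$ of them, and we join $b$ to these. Join $W$ to a new independent set $Z$ of size $m$. Finally, add independent sets $V_1,\dots,V_{r-3}$ of size $2m$, each joined to everything outside it. With $D=W\cup Z\cup V_1\cup\dots\cup V_{r-3}$ we have $\abs D=(2r-3)m$, and every vertex has at least $(2r-5-\ep)m$ neighbors in $D$. So we may take $d=(1-\ep)\delta_\chi(H)$.

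Suppose $G$ contains $H$. Delete from this copy the $r-3$ independent sets with positions in $V_1,\dots,V_{r-3}$. What remains splits into the independent set $S$ with positions in $W$, and a forest with positions in $B\cup Z$. By Theorem \ref{t.abgkm}, it has an odd cycle which meets $S$ exactly once, say in position $w$. The rest of this cycle is a path of odd length $l<h$, whose positions $b_0,\dots,b_l$ must all lie in $B$. But then
\[
2h\eta<\langle b_0+b_l,w\rangle\leq\Big\|\sum_{j=0}^{l-1}(-1)^j(b_j+b_{j+1})\Big\|\leq l\eta,
\]
a contradiction. As $\ep$ is arbitrary, this proves the first assertion of Theorem \ref{t.H}, and with it the lower bound in Theorem \ref{t.tri}. The second assertion follows by letting $k\to\infty$, since restricting to critical graphs cannot raise a threshold.\qed

\subsection{The upper bound for triangles}

We first need a rough description of triangle-free graphs near the threshold. General stability results of this sort are proved by Kim, Liu, Shangguan, Wang, Wu and Xue \cite{KLSWWX}. We include a short proof of the case we use, based on the partition of Lyle \cite{Ly}.

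\begin{lemma}\label{l.ind}
There is a $k_0$ such that every triangle-free graph $G$ on $n$ vertices with $\delta(G)\geq0.33n$ and $\chi(G)\geq k_0$ has an independent set of size at least $0.65n$.
\end{lemma}
\begin{proof}
Let $\gamma=10^{-4}$. Szemer\'edi's regularity lemma \cite{Sz} gives a constant $t_0$ and, for $n\geq t_0$, a partition into a set $V_0$ of size at most $\gamma n$ and equal sets $V_1,\dots,V_t$, where $1/\gamma\leq t\leq t_0$ and all but $\gamma t^2$ pairs are $\gamma$-regular. Put $k_0=2^{t_0}+1$. Label each vertex by the set of $i\geq1$ for which it has at least $\gamma\abs{V_i}$ neighbors in $V_i$. Some two adjacent vertices $x,y$ have the same label. Let $W$ be the union of the corresponding $V_i$.

The neighborhoods of $x$ and $y$ are disjoint, and each has at most $2\gamma n$ vertices outside $W$, so $\abs W\geq0.659n$. The neighborhood of $x$ is independent, so every regular pair inside $W$ has density at most $\gamma$. Counting also the edges in irregular pairs and inside the $V_i$, we see that $W$ spans at most $2\gamma n^2$ edges. Hence at most $0.004n$ vertices of $W$ have more than $0.1n$ neighbors in $W$. Each other vertex of $W$ has at least $0.23n$ neighbors among the at most $0.341n$ vertices outside $W$. Any two of these have a common neighbor, so they form an independent set.
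\end{proof}

Let $G$ be triangle-free and $k$-critical with $k\geq\max(k_0,37)$, and write $n=\abs G$ and $\delta=\delta(G)$. Since $\frac13-\frac1{9k+48}>0.33$, we may assume $\delta\geq0.33n$. Let $I$ be a largest independent set and $Z$ its complement, and write
\[
\abs Z=\delta+\zeta,\qquad\abs I=2\delta-\xi.
\]
Each vertex of $I$ is nonadjacent to at most $\zeta$ vertices of $Z$. By Lemma \ref{l.ind} we have $0\leq\zeta\leq0.02n$, and so $\abs I\leq0.67n$. We will show that criticality makes $\zeta$ large, while the chromatic number makes $\xi$ small.

Every $z\in Z$ has a neighbor in $I$, whose neighborhood is disjoint from its own. So $z$ has at most $\zeta$ neighbors in $Z$, and at least $0.31n>\frac25\abs I$ in $I$. This has two consequences. First, $G[Z]$ has no closed walk of length 5, since some vertex of $I$ would be adjacent to three of its five terms, and hence to two consecutive ones. Second, let $Z_1$ be the set of non-isolated vertices of $G[Z]$. Each vertex of $Z_1$ is nonadjacent to more than $\frac25\abs I$ vertices of $I$, so counting non-edges between $I$ and $Z$ gives
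\[
\abs{Z_1}\leq\tfrac52\zeta<\abs Z.
\]

Choose $u\in Z\setminus Z_1$ and color $G-u$ properly with $k-1$ colors. Some color appears at least $(\abs Z-1)/(k-1)$ times in $Z$. The vertex $u$ must have a neighbor of that color, and this neighbor lies in $I$. Thus $\zeta\geq(\abs Z-1)/(k-1)$. In particular $\zeta\geq1$, so $\abs Z-1\geq\delta$ and
\begin{equation}\label{e.zeta}
\zeta\geq\frac{\delta}{k-1}.
\end{equation}

Next we show that
\begin{equation}\label{e.xi}
\xi\leq\frac{5\zeta}{k-2}.
\end{equation}
We may assume $\xi>0$. Call $z\in Z$ \emph{light} if it has at most $\abs I/2$ neighbors in $I$. The other vertices of $Z$ form an independent set. A light vertex has at least $\xi/2$ neighbors in $Z$, all of them in $Z_1$. Take a maximal family $z_1,\dots,z_m$ of light vertices with pairwise disjoint neighborhoods in $Z$, so that $m\leq5\zeta/\xi$. Every light vertex shares a neighbor in $Z$ with some $z_i$. Those which do so with a given $z_i$ form an independent set, because $G[Z]$ has no closed walk of length 5. Hence $k\leq m+2$, which gives \eqref{e.xi}.

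Combining \eqref{e.zeta} and \eqref{e.xi}, and using $k\geq37$,
\[
n=3\delta+\zeta-\xi\geq\Big(3+\frac{k-7}{(k-1)(k-2)}\Big)\delta\geq\Big(3+\frac1{k+5}\Big)\delta.
\]
This rearranges to $\delta\leq(\frac13-\frac1{9k+48})n$, and completes the proof of Theorem \ref{t.tri}.\qed

\section{Avoiding short odd cycles when $k=4$}

Theorem \ref{t.og} concerns only the number of edges, so it needs no switch. We construct a bipartite graph with lists from $\{1,2,3\}$, and then enforce the lists without creating short odd cycles.

\begin{observ}\label{o.choose}
For even $m$ and $\gamma\in\{2,3\}$ there is a tree on $O(m)$ vertices, with lists, which has $m$ terminals with list $\{1,\gamma\}$ on the same side of its bipartition. In every proper list coloring some terminal has color $\gamma$, and any prescribed terminal can be the only one.
\end{observ}
\begin{proof}
By symmetry let $\gamma=2$. Take a path $z_1,\dots,z_m$ whose ends have list $\{1,2\}$ and whose other vertices have list $\{1,2,3\}$. Since $m$ is even, some $z_i$ must have color 1. Any $z_i$ can be the only such vertex, by alternating 2 and 3 from both ends.

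For odd $i$, make $z_i$ adjacent to the terminal $r_i$. For even $i$, connect $z_i$ to $r_i$ through three new vertices with lists $\{1,2\},\{2,3\},\{3,1\}$, in this order. All terminals are then on the same side. In both cases, color 1 at $z_i$ extends uniquely and gives $r_i$ color 2, while any other color at $z_i$ allows $r_i$ to have color 1.
\end{proof}

Take such a tree with terminals $r_i$ for $\gamma=2$, and another with terminals $c_j$ for $\gamma=3$. For all $i,j\leq m$, add a vertex $y_{ij}$ with list $\{1,2,3\}$ adjacent to $r_i$ and $c_j$, and a vertex $a_{ij}$ with list $\{1,3\}$ adjacent to $y_{ij}$. In a proper list coloring some $y_{ij}$ sees both 2 and 3, so it has color 1 and $a_{ij}$ has color 3. We can arrange that this happens for just one prescribed pair $(i,j)$, with all other $y$'s colored 2 or 3 and all other $a$'s colored 1.

Take a second copy of this graph with the colors 1 and 2 exchanged, and join the two sets of $a$'s. The result $L$ is bipartite and has $4m^2+O(m)$ vertices. It has no proper list coloring, but it has one after any of the $m^4$ joining edges is removed.

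By \cite{E} there is a connected graph $F$ of odd-girth $>\ell$ with $\chi(F)>27$. The product $F\times K_3$ has a unique 3-coloring up to permuting colors, as in \cite{GL}. Indeed, two adjacent vertices of $F$ have identically colored fibers; these fibers must be rainbow; and a rainbow fiber forces the same coloring on each adjacent fiber.

Fix an edge $p_0p_1$ of $F$. Join each vertex on side $e\in\{0,1\}$ of $L$ to $(p_{1-e},\gamma)$ for every color $\gamma$ missing from its list. The resulting graph has a homomorphism to $F$, sending side $e$ to $p_e$, so its odd-girth exceeds $\ell$. It is not 3-colorable, and each of its 4-critical subgraphs contains all $m^4$ joining edges. Such a subgraph has at most $4m^2+O(m)+3\abs F$ vertices. Letting $m\to\infty$ proves Theorem \ref{t.og}.\qed

\section{Further Questions}

Table \ref{table} collects our bounds on the upper limit of $\delta(G)/\abs G$ over large $k$-critical graphs $G$.

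\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{c|cc}
forbidden subgraph & lower bound & upper bound\\\hline
none & $1-\frac1{k-30}$ & $1-\frac1{k-2}$ \cite{S}\\
triangle & $\frac13-\frac1{3k-90}$ & $\frac13-\frac1{9k+48}$\\
$H$ & $(1-\frac1{k-30})\,\delta_\chi(H)$ & $\delta_\chi(H)+o(1)$
\end{tabular}
\end{center}
\caption{Relative minimum degree of $k$-critical graphs, for large $k$.\label{table}}
\end{table}

For triangles the two error terms differ by a factor of about 3.

\begin{question}
Is the optimum for triangle-free $k$-critical graphs of the form $\frac13-\frac{c+o(1)}k$? If so, which $c\in[\frac19,\frac13]$ is it?
\end{question}

The number 30 comes from the colors used by the switch, and we have not tried to optimize it. Our value of $\kappa$ is also very large, because the proof of Lemma \ref{l.not} applies the pigeonhole principle to colorings of the whole switch. The only obvious requirement is $\kappa\geq k$.

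\begin{question}
Does Theorem \ref{t.hom} hold for every $F$ with $\chi(F)\geq k$, perhaps with a weaker factor which still tends to $1$ as $k\to\infty$?
\end{question}

\end{document}
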